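\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\let\le\leqslant
\let\ge\geqslant

\title{Sharp lower order terms in labelling schemes for adjacency, comparability, and reachability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonamy, Esperet, Groenland and Scott proved that every hereditary graph class has adjacency labels within $o(n)$ bits of the counting lower bound. We reduce the error to $O(n^{1-\eps})$, with polynomial encoding time and constant decoding time, and show that $\eps>0$ has to depend on the class. We also determine exactly which hereditary classes of colouring number $r\ge2$ have labels of $(1-1/r)n/2+O(1)$ bits. They include $K_{r+1}$-free graphs, chordal graphs, string graphs and comparability graphs. For comparability in posets and reachability in digraphs we obtain labels of $n/4+O(1)$ bits with constant decoding time. This is optimal up to the additive constant, and improves the previous bound of $n/4+O(n^{3/4}\log^2n)$.
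\end{abstract}

\section{Introduction}\label{sec:intro}

One way to store a graph is to share its description among the vertices, so that any two vertices hold enough information between them to tell whether they are adjacent. Such a representation cannot be shorter than an optimal global encoding. This paper is about how much longer it has to be.

An \emph{adjacency labelling scheme} for a class $\G$ consists of an encoder, which gives a binary label to each vertex of a graph in $\G$, and a decoder, which decides from two labels whether the corresponding vertices are adjacent~\cite{KNR}. Following~\cite{BEGS}, we call a scheme \emph{efficient} if the encoder runs in polynomial time and the decoder runs in constant time on a word RAM with $\Theta(\log n)$-bit words.\footnote{Logarithms are binary, and $n$ is the number of vertices. Implicit constants may depend on the class. As in~\cite{AKTZ}, the decoder knows $n$; see Section~\ref{sec:dict}.} We consider infinite classes that are \emph{hereditary}, that is, closed under vertex deletion.

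Let $\G_n$ be the set of $n$-vertex graphs of $\G$ up to isomorphism, and let $\mu_\G(n)=\frac1n\log|\G_n|$. Let $g_\G(n)\ge|\G_n|$ be the number of graphs of $\G$ with vertex set $[n]$. Since a graph on $[n]$ can be recovered from its sequence of labels, we have the following standard bound.

\begin{observation}\label{obs:count}
An adjacency labelling scheme for $\G$ needs labels of at least $\frac1n\log g_\G(n)\ge\mu_\G(n)$ bits.
\end{observation}

Bonamy, Esperet, Groenland and Scott~\cite{BEGS} proved that every hereditary class has labels of $\mu_\G(n)+o(n)$ bits, and an efficient scheme with $\mu_\G(n)+\delta n$ bits for each fixed $\delta>0$. Their $o(n)$ term comes from the Regularity Lemma and has the form $n/(\log^*n)^{c}$. When $\mu_\G(n)=o(n)$, Alon~\cite{Alon22} showed that $O(n^{1-\eps})$ bits suffice for some $\eps>0$, and Hatami and Hatami~\cite{HH} showed that the counting bound can be far from the truth (see~\cite{DGJMMW,SZZ} for recent work on sparse classes). In the dense regime $\mu_\G(n)=\Theta(n)$, better error terms were known for particular classes: $O(1)$ for all graphs and for bipartite graphs~\cite{AKTZ,Alon17}, measured against $\frac1n\log g_\G(n)$, and $O(n^{3/4}\log^2n)$ for comparability graphs~\cite{BEGS}.

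Our first result is a power saving for every class.

\begin{theorem}\label{thm:main}
For every hereditary class $\G$ there is $\eps>0$ such that $\G$ has an efficient adjacency labelling scheme with labels of $\mu_\G(n)+O(n^{1-\eps})$ bits.
\end{theorem}

The leading term of $\mu_\G(n)$ is $(1-1/r)n/2$, where $r=\chi_c(\G)$ is the colouring number of $\G$ (see Section~\ref{sec:her}). The form of the error in Theorem~\ref{thm:main} is best possible, even for fixed $r$.

\begin{theorem}\label{thm:lower}
For all $r\ge2$ and $0<\eps<1$ there is a hereditary class $\G$ with $\chi_c(\G)=r$ for which every adjacency labelling scheme needs $\mu_\G(n)+\Omega(n^{1-\eps})$ bits for infinitely many $n$.
\end{theorem}

For many natural classes the error is much smaller. In fact it is bounded whenever counting allows it to be.

\begin{theorem}\label{thm:dich}
Let $\G$ be a hereditary class with $2\le r=\chi_c(\G)<\infty$. Then one of the following holds.
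\begin{enumerate}[(i)]
\item $g_\G(n)=2^{(1-1/r)n^2/2+O(n)}$, and $\G$ has an efficient adjacency labelling scheme with labels of $(1-1/r)n/2+O(1)$ bits. This is optimal up to the additive constant.
\item $g_\G(n)\ge2^{(1-1/r)n^2/2+\Omega(n\log n)}$, and every adjacency labelling scheme for $\G$ needs $(1-1/r)n/2+\Omega(\log n)$ bits.
\end{enumerate}
\end{theorem}

Almost all $K_{r+1}$-free graphs are $r$-colourable~\cite{KPR}, and almost all graphs with no induced $C_4$ are split~\cite{PS91}. Almost all string graphs in the plane can be partitioned into five cliques, two of which have no edge between them, and all graphs with such a partition are string graphs~\cite{PRY}. These classes therefore fall under (i).

\begin{corollary}\label{cor:examples}
There are efficient adjacency labelling schemes with labels of
\begin{itemize}
\item $(1-1/r)n/2+O(1)$ bits for $K_{r+1}$-free graphs and for $r$-colourable graphs $(r\ge2)$;
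\item $n/4+O(1)$ bits for graphs with no induced $C_4$ and for chordal graphs;
\item $3n/8+O(1)$ bits for string graphs in the plane.
\end{itemize}
All these bounds are optimal up to the additive constant.
\end{corollary}

Perfect graphs fall under (ii), and show that the gap between the two cases is no wider than stated.

\begin{theorem}\label{thm:perfect}
For perfect graphs, and for graphs with no induced $C_5$, the optimal label length is $n/4+\Theta(\log n)$. The upper bound is attained by an efficient scheme.
\end{theorem}

\subsubsection*{Comparability in posets}

In a \emph{comparability labelling scheme}, the decoder must decide from the labels of two elements $x,y$ of a poset whether $x\le y$. Passing from the comparability graph to the poset usually costs $\log n$ bits, for a position in a linear extension. Our method avoids this cost.

\begin{theorem}\label{thm:poset}
Comparability graphs have an efficient adjacency labelling scheme, and posets have an efficient comparability labelling scheme, with labels of $n/4+O(1)$ bits.
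\end{theorem}

\subsubsection*{Reachability in digraphs}

In a \emph{reachability labelling scheme}, the decoder must decide whether there is a directed path from one given vertex to another. The strong components of an $n$-vertex digraph form a poset under reachability. We pad this poset to $n$ elements, apply Theorem~\ref{thm:poset}, and give each vertex the label of its component.

\begin{corollary}\label{cor:reach}
Digraphs have an efficient reachability labelling scheme with labels of $n/4+O(1)$ bits.
\end{corollary}

Posets of height two show that Theorem~\ref{thm:poset} and Corollary~\ref{cor:reach} are optimal up to the additive constant. Dul\k{e}ba, Gawrychowski and Janczewski~\cite{DGJ} obtained reachability labels of $n/3+o(n)$ bits. In~\cite{BEGS} this was improved to $n/4+O(n^{3/4}\log^2n)$, and to $n/4+O(n(\log\log n)^2/\log^{1/4}n)$ for efficient schemes. The authors of~\cite{BEGS} asked for a lower order term beyond $O(\sqrt n)$, and whether any power saving is compatible with constant decoding time. Corollary~\ref{cor:reach} settles both questions.

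\subsubsection*{Induced-universal graphs}

A graph is \emph{induced-universal} for $\G_n$ if it has every member of $\G_n$ as an induced subgraph. Our schemes give distinct labels to distinct vertices of a graph, so the decoder defines such a graph on the set of labels~\cite{KNR}. Conversely, an induced-universal graph on $N$ vertices satisfies $N^n\ge g_\G(n)$.

\begin{corollary}
Let $\G$ be hereditary with $2\le r=\chi_c(\G)<\infty$. The smallest induced-universal graph for $\G_n$ has $\Theta(2^{(1-1/r)n/2})$ vertices if and only if $g_\G(n)=2^{(1-1/r)n^2/2+O(n)}$.
\end{corollary}

\paragraph{Method}
All our upper bounds follow from Theorem~\ref{thm:red}, which reduces the labelling of a dense class to that of a sparse class with a loss of only $O(1)$ bits. We apply the Regularity Lemma with fixed parameters. If the reduced graph is far from extremal, a variant of the scheme of~\cite{BEGS} has linearly many bits to spare. Otherwise the graph splits into $r$ parts, and we adapt the stability argument of Alon, Balogh, Bollob\'as and Morris~\cite{ABBM}. They describe almost all graphs of a class, and discard the others by counting. A labelling scheme must handle every graph, so we turn each atypical configuration into a saving that can be decoded locally, and share the savings evenly among the vertices. Two further ideas remove the logarithmic terms. Identifiers are paid for by the sorting trick of Alstrup, Kaplan, Thorup and Zwick~\cite{AKTZ}. The sizes of the parts are stored at only $O(n/\log n)$ vertices when space is tight, and queries between the other vertices do not need them.

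\paragraph{Organisation of the paper}
Section~\ref{sec:prelim} collects our tools, and Section~\ref{sec:struct} contains the stability argument. In Section~\ref{sec:label} we prove the reduction and Theorems~\ref{thm:main}--\ref{thm:dich}. Theorems~\ref{thm:perfect} and~\ref{thm:poset} are proved in Section~\ref{sec:comp}, and Section~\ref{sec:ccl} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hereditary Classes}\label{sec:her}

The \emph{colouring number} $\chi_c(\G)$ is the supremum of the integers $r$ for which there are $a,b\ge0$ with $a+b=r$ such that $\G$ contains every graph that can be partitioned into $a$ cliques and $b$ independent sets. It is finite unless $\G$ is the class of all graphs. When $r=\chi_c(\G)$ is finite, we write
\[
\pi=\tfrac12\left(1-\tfrac1r\right).
\]
Choosing the edges between the parts of a balanced $r$-partition of $[n]$ freely, we get
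\begin{equation}\label{eq:lower}
g_\G(n)\ge2^{\pi n^2-O(1)}\qquad\text{and}\qquad\mu_\G(n)\ge\pi n-\log n-O(1).
\end{equation}

\begin{theorem}[Alekseev~\cite{Ale}, Bollob\'as and Thomason~\cite{BT}]\label{thm:ABT}
If $\G$ is hereditary and $1\le\chi_c(\G)<\infty$, then $g_\G(n)=2^{\pi n^2+o(n^2)}$.
\end{theorem}

Two vertices $u,v$ are \emph{twins} if $N(u)\setminus\{v\}=N(v)\setminus\{u\}$. This is an equivalence relation, and the number of its classes is the \emph{neighbourhood diversity} of the graph. We use the jump from exponential to factorial growth, due to Scheinerman and Zito~\cite{SZ}, in the form given by Lozin.

\begin{theorem}[\cite{Lozin}]\label{thm:nd}
If a hereditary class $\mathcal C$ has unbounded neighbourhood diversity, then $g_{\mathcal C}(n)\ge2^{\Omega(n\log n)}$.
\end{theorem}

Fix $\G$ with finite colouring number $r$. An \emph{extension} of a graph $R$ is obtained by adding $r-1$ disjoint independent sets $W_1,\dots,W_{r-1}$ of new vertices, with arbitrary edges between different sets among $V(R),W_1,\dots,W_{r-1}$. It is \emph{completable} if it can be turned into a graph of $\G$ by adding edges inside the sets $W_j$. The \emph{residual class} $\R$ of $\G$ consists of the graphs all of whose extensions are completable. It is a hereditary subclass of $\G$, equal to $\G$ if $r=1$. Placing a graph of $\R$ in one part of a balanced $r$-partition gives
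\begin{equation}\label{eq:res}
g_\G(n)\ge2^{\pi n^2-O(1)}\cdot g_\R(\lfloor n/r\rfloor).
\end{equation}
Let $\R^k$ be the class of graphs in $\G$ whose induced subgraphs on at most $k$ vertices all lie in $\R$.

There are $2^{\binom{r+1}2m^2}$ ways to choose the edges between $r+1$ sets of size $m$. By Theorem~\ref{thm:ABT} this exceeds $g_\G((r+1)m)$ for large $m$, which proves the following.

\begin{observation}\label{obs:F}
There are an integer $m$ and an $(r+1)$-partite graph $F$, with parts $F_0,\dots,F_r$ of size $m$, such that no graph obtained from $F$ by adding edges inside its parts lies in $\G$.
\end{observation}

The \emph{trace} of a vertex $v$ on a set $X$ is $N(v)\cap X$. A vertex set $S$ \emph{shatters} $X$ if every subset of $X$ is the trace of a vertex of $S$. Sauer's lemma~\cite{Sauer} states that if $S$ shatters no $D$-element subset of $X$, then the vertices of $S$ have at most $(|X|+1)^{D-1}$ distinct traces on $X$. The next consequence is standard; the argument appears in~\cite{ABBM}.

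\begin{lemma}\label{lem:shatter}
For all $m$ and $\theta>0$ there is $b_0$ with the following property. Let $B$ and $S$ be vertex sets in an $n$-vertex graph, with $|B|=b_0$ and $|(N(u)\triangle N(v))\cap S|\ge\theta n$ for all distinct $u,v\in B$. Then $S$ shatters an $m$-element subset of $B$.
\end{lemma}
\begin{proof}
With positive probability, the vertices of $B$ have distinct traces on a random sample of $\lceil2\theta^{-1}\ln b_0\rceil$ vertices of $S$. If $b_0$ is large, Sauer's lemma shows that $B$ shatters a set of $2^m$ vertices of $S$. Index this set by $\{0,1\}^m$, and choose $u_i\in B$ whose trace consists of the vertices with $i$-th coordinate $1$. Then $S$ shatters $\{u_1,\dots,u_m\}$.
\end{proof}

\subsection{Regularity and Stability}

The \emph{density} of a pair of disjoint vertex sets is $d(X,Y)=e(X,Y)/(|X||Y|)$. The pair is \emph{$\eps$-regular} if $|d(X',Y')-d(X,Y)|<\eps$ for all $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|\ge\eps|X|$ and $|Y'|\ge\eps|Y|$.

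\begin{lemma}[Algorithmic Regularity Lemma~\cite{ADLRY}]\label{lem:reg}
For each $\eps>0$ there is $t_1$ such that, given a graph on $n\ge t_1$ vertices, one can find in polynomial time a vertex partition $V_0,\dots,V_t$ with $1/\eps\le t\le t_1$, $|V_0|\le\eps n$ and $|V_1|=\dots=|V_t|$, and a list of at most $\eps\binom t2$ pairs, such that every unlisted pair $(V_i,V_j)$ with $1\le i<j\le t$ is $\eps$-regular.
\end{lemma}

\begin{theorem}[Tur\'an; F\"uredi~\cite{Furedi}]\label{thm:stab}
A $K_{r+1}$-free graph on $t$ vertices has at most $\pi t^2$ edges. If it has at least $\pi t^2-x$ edges, then it has an $r$-partite subgraph with at least $\pi t^2-2x$ edges.
\end{theorem}

We call disjoint vertex sets $S_1,S_2,\dots$ \emph{$(\sigma,x)$-mixed} if $\sigma\le d(X,Y)\le1-\sigma$ whenever $X\subseteq S_i$ and $Y\subseteq S_j$, with $i\ne j$, both have size at least $x$. We need the usual greedy embedding lemma in this setting.

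\begin{lemma}\label{lem:embed}
Let $S_1,S_2,\dots$ be $(\sigma,x)$-mixed, with $\sigma>0$ and $x\ge1$. Let $T_1,\dots,T_h$ be sets of size at least $2hx\sigma^{-h}$, each contained in some $S_i$. Then there are distinct vertices $v_p\in T_p$ $(p\in[h])$ with any prescribed pattern of edges and non-edges between those that lie in different sets $S_i$.
\end{lemma}
\begin{proof}
We choose the vertices in order. After choosing $v_p$, we restrict each later set $T_q$ lying in a different $S_i$ to the vertices that have the prescribed relation to $v_p$. For each such $q$, fewer than $x$ choices of $v_p$ would keep less than a $\sigma$-fraction of $T_q$. Together with the vertices already used, this excludes fewer than $2hx$ choices. Hence every set keeps at least $2hx$ vertices throughout, and a valid choice always exists.
\end{proof}

\subsection{Sharing Adjacencies Between Vertices}

Our vertex sets will be ordered, and the \emph{rank} of a vertex is its position in its set, starting from $0$. The next lemma is a special case of the spreading scheme of~\cite{AKTZ}.

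\begin{lemma}\label{lem:spread}
Let $X,Y$ be disjoint non-empty vertex sets and let $0\le\ell\le|Y|$ be an integer. The adjacencies between $X$ and $Y$ can be stored using $|Y|-\ell$ bits at each vertex of $X$ and $\lceil\ell|X|/|Y|\rceil$ bits at each vertex of $Y$. The bit for a given pair can be located in constant time from the two ranks, $|Y|$ and $\ell$.
\end{lemma}
\begin{proof}
For the pair with ranks $x,y$, let $u=(y-x\ell)\bmod|Y|$. If $u\ge\ell$, store its bit at $x$, in position $u-\ell$. Otherwise store it at $y$, in position $\lfloor(x\ell+u)/|Y|\rfloor$. For fixed $y$, the numbers $x\ell+u$ arising in the second case are distinct, less than $\ell|X|$, and congruent modulo $|Y|$. So the positions are distinct and within the stated range.
\end{proof}

We combine this with a fractional version of the classical criterion for orientations with bounded out-degrees.

\begin{lemma}\label{lem:balance}
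Let a vertex set be partitioned into a bounded number of \emph{cells}. Let $\Gamma$ be a union of complete bipartite graphs between pairs of cells, and let $\varphi$ be a function on the vertices that is constant on each cell. Suppose that
\begin{equation}\label{eq:hall}
e_\Gamma(U)+\sum_{v\in U}\varphi(v)\le\Lambda|U|
\end{equation}
for every union $U$ of cells. Then one bit for each edge of $\Gamma$ can be stored at its ends, using at most $\Lambda-\varphi(v)+O(1)$ bits at each vertex $v$. The bit for a given edge can be located in constant time from the cells and ranks of its ends and a global table of $O(\log n)$ bits.
\end{lemma}
\begin{proof}
Let $Q_1,Q_2,\dots$ be the non-empty cells, and let $\varphi_i$ be the value of $\varphi$ on $Q_i$. Give $Q_i$ capacity $(\Lambda-\varphi_i)|Q_i|$, and give each pair of cells joined in $\Gamma$ a demand of $|Q_i||Q_j|$. By~\eqref{eq:hall} and the max-flow min-cut theorem, each demand can be split between its two cells without exceeding any capacity. That is, there are $\theta_{ij}\ge0$ for the joined pairs, with $\theta_{ij}+\theta_{ji}=1$ and $\sum_j\theta_{ij}|Q_j|\le\Lambda-\varphi_i$. For each joined pair with $i<j$, apply Lemma~\ref{lem:spread} to $(Q_i,Q_j)$ with $\ell=\lfloor\theta_{ji}|Q_j|\rfloor$. This costs at most $\theta_{ij}|Q_j|+1$ bits in $Q_i$ and $\theta_{ji}|Q_i|+1$ bits in $Q_j$. The table lists the cell sizes, the values of $\ell$, and the starting positions of the resulting strings.
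\end{proof}

\subsection{Dictionaries}\label{sec:dict}

Our word RAM has the usual arithmetic and bitwise operations, including multiplication and division. The decoder knows $n$ and a bounded number of integers that depend only on $n$, such as field lengths. Finitely many facts about $\G$ are built into the encoder. Our decoders never use the length of a label, so labels can be padded to a common length. In the proofs we assume that $n$ is large, since for bounded $n$ each vertex can store the whole graph.

A \emph{run} of a binary string is a maximal interval on which it is constant. The following lemma uses the standard rank structure of Jacobson~\cite{Jac}.

\begin{lemma}\label{lem:runs}
There is an absolute constant $C_0\ge1$ such that a binary string of length $N\ge2$ with at most $x$ runs can be stored in $C_0(\sqrt{xN}+\sqrt N\log N)$ bits, with constant-time access to each bit. In particular, for fixed $\theta>0$ and large $N$, a subset of $[N]$ of size at most $\theta N$ can be stored in $2C_0\sqrt\theta N$ bits, with constant-time membership queries.
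\end{lemma}
\begin{proof}
We may assume $x\le N$. Cut the string into $O(\sqrt{xN})$ chunks of length $\lceil\sqrt{N/x}\rceil$. For each chunk, store its first bit and a flag saying whether it is non-constant. Then list the at most $x$ non-constant chunks in full. To find a chunk in this list we need the number of raised flags before it. We store this number at the start of every block of $\lceil\frac12\log N\rceil$ flags, and add a table of $O(\sqrt N\log N)$ bits giving the number of ones in each possible block. For the last statement, the indicator string of the set has at most $2\theta N+1$ runs.
\end{proof}

As in~\cite{BEGS}, this makes regular pairs of very low or very high density cheap to store.

\begin{corollary}\label{cor:pair}
Fix $\theta\ge\eps>0$. Let $(X,Y)$ be an $\eps$-regular pair of density at most $\theta$ or at least $1-\theta$, with $|X|=|Y|=p$ large. Its adjacencies can be stored using $3C_0\sqrt\theta\,p$ bits per vertex, and read in constant time given the ranks.
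\end{corollary}
\begin{proof}
By complementing, assume that the density is at most $\theta$. A subgraph of the pair with minimum degree more than $2\theta p$ would have both sides larger than $\eps p$ and density more than $2\theta$, contrary to regularity. So the edges can be oriented with out-degrees at most $2\theta p$. Each vertex stores its out-neighbours by Lemma~\ref{lem:runs}.
\end{proof}

\section{Stability in Hereditary Classes}\label{sec:struct}

We show that each graph of $\G$ either has labels much shorter than we need, or has a useful partition. Property (P2) below and its proof are adapted from the argument with `clones' in~\cite{ABBM}.

\begin{lemma}\label{lem:struct}
Let $\G$ be hereditary with $2\le r=\chi_c(\G)<\infty$, and let $k\ge1$ and $\alpha>0$. There are constants $c_1>0$ and $b$, and a polynomial-time algorithm which, given $G\in\G_n$ with $n$ large, returns one of the following.
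\begin{enumerate}[(a)]
\item Adjacency labels of at most $(\pi-c_1)n$ bits, for a fixed constant-time decoder.
\item A partition $P_1,\dots,P_r$ of $V(G)$ and a set $B$ of at most $b$ vertices such that, for each $i$:
\begin{enumerate}
\item[\textup{(P1)}] $\bigl||P_i|-n/r\bigr|\le\alpha n$;
\item[\textup{(P2)}] for each $v\in P_i$ there is $v^*\in B$ with $|(N(v)\triangle N(v^*))\cap P_i|\le\alpha n$;
\item[\textup{(P3)}] for each $k$-element set $X\subseteq P_i$ with $G[X]\notin\R$, there are $j\ne i$ and $T_X\subseteq X$ such that at most $\alpha n$ vertices of $P_j$ have trace $T_X$ on $X$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho=(24C_0)^{-2}$. We may assume that $\alpha<\rho/(8r)$. Take $F$ and $m$ from Observation~\ref{obs:F}. For each $k$-vertex graph outside $\R$, fix an extension that is not completable. Let $h$ bound the orders of these extensions and of $F$. Take $b_0$ from Lemma~\ref{lem:shatter} with $\theta=\alpha/4$. By Ramsey's theorem there is $b$ such that every $r$-colouring of the $m$-subsets of a $b$-set has a monochromatic set of size $b_0$. Finally choose constants
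\[
0<\eps\ll\delta\ll\eta\ll\xi\ll\zeta\ll\alpha,\,1/b,\,1/h,
\]
each small enough in terms of those to its right.

Apply Lemma~\ref{lem:reg} to $G$, and let $p$ be the common size of the \emph{clusters} $V_1,\dots,V_t$. Call the listed pairs \emph{red}. Any other pair of clusters, of density $d$, is \emph{pure} if $\min(d,1-d)<\delta$, \emph{light} if $\delta\le\min(d,1-d)<\rho$, and \emph{heavy} otherwise.

The light and heavy pairs together form a $K_{r+1}$-free graph on $[t]$. Indeed, the clusters of a copy of $K_{r+1}$ would be $(\delta/2,\eps p)$-mixed. Lemma~\ref{lem:embed} would then give an induced subgraph of $G$ that agrees with $F$ between its parts, contrary to Observation~\ref{obs:F}.

\begin{claim}\label{cl:far}
If there are at most $(\pi-\eta)t^2$ heavy pairs, then (a) holds with $c_1=\eta/40$.
\end{claim}
\begin{proof}
Each vertex stores its cluster and rank, the types of all pairs, and all sizes and tables needed below. This takes $O(\log n)$ bits. As in~\cite{BEGS}, each vertex stores one bit for every vertex of $V_0$ and of its own cluster. The red graph has at most $\eps\binom t2$ edges, so it is $\sqrt\eps\,t$-degenerate, and the red pairs can be stored explicitly using $\sqrt\eps\,n$ bits per vertex. For the pure pairs we use Corollary~\ref{cor:pair}. Altogether these adjacencies cost at most $(2\eps+\sqrt\eps+3C_0\sqrt\delta)n\le\eta n/32$ bits per vertex.

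By Corollary~\ref{cor:pair} and the choice of $\rho$, a light pair costs at most $p/8$ bits per vertex. For $v\in V_i$, let $\varphi(v)$ be $p/8$ times the number of light pairs containing $i$. We store the heavy pairs by Lemma~\ref{lem:balance}, with the clusters as cells and $\Lambda=(\pi-\eta/16)tp$. This proves the claim once we have checked~\eqref{eq:hall}.

Let $U$ be a union of $u$ clusters, spanning $e_1$ heavy pairs and $e_2$ light pairs. By Theorem~\ref{thm:stab}, $e_1+e_2\le\pi u^2$. The left side of~\eqref{eq:hall} is $p^2\Sigma$, where
\[
\Sigma\le e_1+\tfrac14e_2+\tfrac18u(t-u)\le\tfrac34e_1+\tfrac14\pi u^2+\tfrac18u(t-u).
\]
Since $\pi\ge1/4$, it follows that
\[
\pi tu-\Sigma\ge\tfrac18u(t-u)+\tfrac34(\pi u^2-e_1).
\]
Both terms on the right are non-negative. If $t-u\ge\eta t/2$, the first is at least $\eta tu/16$. Otherwise $\pi u^2\ge(\pi-\eta/2)t^2$, and the second is at least $3\eta t^2/8$. In both cases $\Sigma\le(\pi-\eta/16)tu$, as required.
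\end{proof}

Assume now that there are more than $(\pi-\eta)t^2$ heavy pairs. By Theorem~\ref{thm:stab}, there is a partition $I_1,\dots,I_r$ of $[t]$ with at least $(\pi-2\eta)t^2$ heavy crossing pairs. The total number of crossing pairs is $\pi t^2-\frac12\sum_i(|I_i|-t/r)^2$. Hence at most $2\eta t^2$ crossing pairs are not heavy, and the sets $S_i=\bigcup_{j\in I_i}V_j$ satisfy
\begin{equation}\label{eq:sizes}
\bigl||S_i|-n/r\bigr|\le3\sqrt\eta\,n.
\end{equation}

\begin{claim}\label{cl:mixed}
The sets $S_1,\dots,S_r$ are $(\rho/4,\xi n)$-mixed.
\end{claim}
\begin{proof}
Let $X\subseteq S_i$ and $Y\subseteq S_j$ have size at least $\xi n$, with $i\ne j$. Split $X\times Y$ according to the clusters. Discard the pieces lying in pairs that are not heavy, and those with a side smaller than $\eps p$. This removes at most $(2\eta+2\eps)n^2\le|X||Y|/2$ pairs of vertices. Every remaining piece has density between $\rho/2$ and $1-\rho/2$.
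\end{proof}

Say that a set $X$ is \emph{rich in $S_j$} if each subset of $X$ is the trace of at least $\zeta n$ vertices of $S_j$. Since $\xi\ll\zeta$, Claim~\ref{cl:mixed} and Lemma~\ref{lem:embed} give the following.
\begin{itemize}
\item[$(*)$] Suppose $|X|\le h$ and $X$ is rich in $S_j$ for all $j\in J$. Then we can find up to $h$ distinct vertices outside $X$, in prescribed sets $S_j$ with $j\in J$, with prescribed traces on $X$, and with prescribed adjacencies between those in different sets $S_j$.
\end{itemize}
Greedily choose a maximal set $B$ of vertices such that
\[
|(N(u)\triangle N(v))\cap S_j|\ge\alpha n/2\quad\text{for all distinct $u,v\in B$ and all $j\in[r]$.}
\]

\begin{claim}
We have $|B|<b$.
\end{claim}
\begin{proof}
No $m$-element set is rich in every $S_j$, as otherwise we could use it as $F_0$ and apply $(*)$ to contradict Observation~\ref{obs:F}. Suppose $|B|\ge b$, and colour each $m$-subset of $B$ with an index $j$ for which it is not rich in $S_j$. Let $B'$ be a monochromatic set of size $b_0$, with colour $j$.

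Let $S$ consist of the vertices of $S_j$ whose trace on $B'$ is shared by at least $\zeta n$ vertices of $S_j$. Then $|S_j\setminus S|\le2^{b_0}\zeta n\le\alpha n/4$. By Lemma~\ref{lem:shatter}, $S$ shatters an $m$-subset of $B'$. This subset is rich in $S_j$, a contradiction.
\end{proof}

By maximality, every vertex $v$ has an index $j$ and a vertex $v^*\in B$ with $|(N(v)\triangle N(v^*))\cap S_j|<\alpha n/2$; if $v\in B$ we take $v^*=v$. Fix such a choice for each $v$, and put $v$ in $P_j$.

For $i\ne j$ and $u\in B$, consider $X=\{v\in S_i\cap P_j:v^*=u\}$. Let $Y$ be the larger of $S_j\cap N(u)$ and $S_j\setminus N(u)$, so that $|Y|\ge n/(4r)$. Each vertex of $X$ disagrees with $u$ on at most $2r\alpha|Y|<\rho|Y|/4$ vertices of $Y$. By Claim~\ref{cl:mixed}, $|X|<\xi n$. Consequently, for every $j$,
\begin{equation}\label{eq:close}
|P_j\triangle S_j|\le|V_0|+r^2b\xi n\le\alpha n/2.
\end{equation}
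This gives (P2), and with~\eqref{eq:sizes} it gives (P1). If $X\subseteq P_i$ violated (P3), then by~\eqref{eq:close} it would be rich in $S_j$ for all $j\ne i$. By $(*)$, the fixed extension of $G[X]$ would then have a completion that is an induced subgraph of $G$, which is impossible.

As $t$ is bounded, every step takes polynomial time.
\end{proof}

\section{Adjacency Labelling in Hereditary Classes}\label{sec:label}

\subsection{Reduction to the Residual Class}

For $G\in\G$, let $\tau_k(G)$ be the least number of vertices that must be deleted so that the rest can be partitioned into $r$ sets, each inducing a graph of $\R^k$. In the next theorem, graphs that are further from having such a partition get \emph{shorter} labels. We will use this for posets.

\begin{theorem}\label{thm:red}
Let $\G$ be hereditary with $2\le r=\chi_c(\G)<\infty$, and let $k\ge1$. Suppose that the graphs of $\R^k$ with at most $n$ vertices have an efficient adjacency labelling scheme with labels of $f(n)$ bits, not necessarily distinct. Then there are $c>0$ and an efficient adjacency labelling scheme for $\G$ in which each $G\in\G_n$ receives labels of at most
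\[
\left(1-\frac1r\right)\frac n2+f(n)-c\,\tau_k(G)+O(1)
\]
bits. Each label contains a unique identifier of $\log n+O(1)$ bits that can be read in constant time.
\end{theorem}

\begin{proof}
Set
\[
K=k2^k,\qquad\gamma=\frac1{2000r^2},\qquad\kappa=\frac1{21rK},\qquad\beta=\frac{\gamma\kappa}8.
\]
Identifiers will come from a universe of size $(r^2+21r)n$. By Lemma~\ref{lem:runs}, we can choose $0<\alpha\le\gamma$ so that any set of at most $2^k\alpha n$ identifiers can be stored in $\beta n/3$ bits.

Apply Lemma~\ref{lem:struct} to $G=(V,E)$. In outcome (a) we add identifiers and one bit recording the outcome, and we are done since $\tau_k(G)\le n$. So assume outcome (b), and let $d=\max_i\bigl||P_i|-n/r\bigr|\le\gamma n$.

\paragraph{Bundles.}
Call a $k$-element subset $X$ of a part \emph{bad} if $G[X]\notin\R$. Greedily select disjoint bad sets until they cover at least $\gamma n$ vertices or no further set can be selected. In the first case we say that $G$ is \emph{saturated}. Let $A$ be the union of the selected sets, and let $a=|A|\le\gamma n+k$. If $G$ is not saturated, then $G[P_i\setminus A]\in\R^k$ for all $i$, and so $\tau_k(G)\le a$.

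For each selected set $X\subseteq P_i$, fix $j$ and $T_X$ as in (P3), and say that $X$ has \emph{type} $(i,j)$. Collect the sets of each type into \emph{bundles} of $2^k$ sets, leaving fewer than $2^k$ sets of that type over. We view a bundle as a set of $K$ vertices. Let $A_{ij}$ be the union of the bundles of type $(i,j)$, and let $A_{ii}$ consist of the $O(1)$ leftover vertices of $A\cap P_i$. Write $a_j=\sum_{i\ne j}|A_{ij}|$, so that $\sum_ja_j=a-O(1)$.

\paragraph{Groups and pivots.}
We say that $G$ is \emph{tight} if $a,d\le n^{2/3}$. Let $y=n/\log n$ if $G$ is tight and $y=n/2$ otherwise, and put
\[
s=\left\lfloor\frac{n-y}{10r}\right\rfloor,\qquad\text{so that}\qquad\frac n{21r}\le s\le\frac n{20}.
\]
Note that $s$ is determined by $n$ and a single bit. Let $\ell=\lfloor\log s\rfloor-C_1$, where the integer constant $C_1$ is large enough that
\begin{equation}\label{eq:pivots}
\sum_{q=1}^{\ell}L_q\le s,\qquad\text{where }L_q=\left\lceil C_0\bigl(\sqrt{2^qs}+\sqrt s\log s\bigr)\right\rceil.
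\end{equation}
This is possible because the sum is $O(\sqrt{2^\ell s}+\sqrt s\log^2s)$. We have $\ell=\log n-O(1)$.

In each $P_i\setminus A$ choose ten disjoint \emph{groups} of size $s$, and call one of them $D_i$. Arrange these ten groups cyclically, and write $Q^+$ for the successor of $Q$. For each group $Q\subseteq P_i$, choose a set $\Pi_Q$ of $\ell$ \emph{pivots} in $P_{i+1}\setminus A$, with indices modulo $r$. The sets $\Pi_Q$ are disjoint from each other and from all groups. Let $Z_i$ be the rest of $P_i\setminus A$. There is room for these choices, and
\[
|Z_i|\ge y/r-d-a-10\ell\ge y/(2r).
\]

Our \emph{cells} are the groups and the sets $\Pi_Q$, $Z_i$ and $A_{ij}$; there are $r^2+21r$ of them. Order the cells other than the groups arbitrarily. Then order each group $Q$ lexicographically by the adjacency vectors of its vertices to $\Pi_Q$. The \emph{identifier} of a vertex consists of its cell and its rank in that cell.

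Every label starts with a header of $O(1)$ bits, followed by the identifier. The header records the outcome of Lemma~\ref{lem:struct}, whether $G$ is saturated, whether $G$ is tight, and the trace of the vertex on $B$. We divide the pairs of vertices into five kinds.

\paragraph{1. Pairs inside a part.}
Each $v\in A\cap P_i$ stores the index of $v^*$ in $B$ and the set $(N(v)\triangle N(v^*))\cap P_i$. By (P2) this takes at most $\beta n/3+O(1)$ bits. Together with the header of any $w\in P_i$, it determines whether $vw\in E$.

For the remaining pairs inside parts, every label has an \emph{inner field} of the same length $f^*$. If $G$ is not saturated, then $f^*=f(n)$, and the field holds the label of the vertex in $G[P_i\setminus A]\in\R^k$. If $G$ is saturated, then $f^*=\lfloor\beta n\rfloor$, and the vertices outside $A$ use the field to store the same data as those in $A$.

\paragraph{2. Pairs between groups in different parts.}
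For each such pair of groups we apply Lemma~\ref{lem:spread} with parameter $\lfloor s/2\rfloor$. This costs $5(r-1)s+O(1)$ bits at each vertex of a group.

\paragraph{3. Pairs between $\Pi_Q$ and $Q\cup Q^+$.}
Here we use the run encoding of~\cite{AKTZ}. Because of the order on $Q$, the string of adjacencies from the $q$-th pivot to $Q$ has at most $2^q$ runs. The pivot stores it in $L_q$ bits by Lemma~\ref{lem:runs}. By~\eqref{eq:pivots}, there are disjoint intervals $J_1,\dots,J_\ell$ of $Q^+$ with $|J_q|=L_q$. Each vertex of $J_q$ stores its adjacency to the $q$-th pivot, and that pivot stores the ends of $J_q$ and its adjacencies to $Q^+\setminus J_q$. In total this costs $s+O(\log n)$ bits at each pivot and one bit at each vertex of a group.

\paragraph{4. Pairs between $A_{ij}$ and $D_j$, for $i\ne j$.}
Let $Y$ be a bundle of type $(i,j)$. List the sets $T\subseteq Y$ such that $T\cap X\ne T_X$ for each of the $2^k$ selected sets $X\subseteq Y$. The length of this list is
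\[
(2^k-1)^{2^k}=2^K(1-2^{-k})^{2^k}<2^{K-1}.
\]
Each $w\in D_j$ uses $K-1$ bits to name an entry of the list. It names its trace on $Y$ if this trace is listed, and an arbitrary entry otherwise. By (P3), at most $2^k\alpha n$ vertices name a wrong entry. Over all bundles, $w$ uses $(1-1/K)a_j$ bits.

Each $v\in Y$ stores the position of $Y$ among the bundles handled by $D_j$, which entries of the list contain $v$, and the set of $w\in D_j$ whose entry gives the wrong answer for $vw$. This takes at most $\beta n/3+O(\log n)$ bits.

\paragraph{5. All other pairs.}
These form a graph $\Gamma$, which is a union of complete bipartite graphs between cells. We will store them by Lemma~\ref{lem:balance}.

Each vertex \emph{outside the groups} also stores a \emph{directory} of $O(\log n)$ bits. It contains the table from Lemma~\ref{lem:balance} and, for each cell, the positions of the fields in the labels of that cell. (The data for each kind of pair is padded to a common length within each cell.) Let $\nu=O(\log n)$ bound the size of the directory plus the logarithmic term in kind~3.

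The function $\varphi$ in the table below is constant on cells. Up to $O(1)$, it bounds the number of bits used so far at a vertex, other than for the header, the identifier and the inner field. Define the \emph{load} of $v$ to be $\lambda(v)=\varphi(v)+\frac12\deg_\Gamma(v)$. For $v\in P_i$ we have the following values.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c}
\text{cell of }v&\varphi(v)&n-|P_i|-\deg_\Gamma(v)&\lambda(v)-\frac12(n-|P_i|)\\\hline
\text{a group}\ne D_i&5(r-1)s&10(r-1)s+2\ell&-\ell\\
D_i&5(r-1)s+(1-\frac1K)a_i&10(r-1)s+2\ell+a_i&-\ell+(\frac12-\frac1K)a_i\\
\Pi_Q&s+\nu&2s&\nu\\
Z_i&\nu&0&\nu\\
A_{ij},\ j\ne i&\beta n&s&\beta n-s/2\\
A_{ii}&\beta n&0&\beta n
\end{array}
\]
Let $\Lambda$ be the average load. We first bound it, and then show that the loads can be made equal.

\begin{claim}\label{cl:average}
We have $\Lambda\le\pi n-\log n-\kappa a/4+O(1)$.
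\end{claim}
\begin{proof}
The terms $\frac12(n-|P_i|)$, summed over all vertices, give
\[
\pi n^2-\tfrac12\sum_i(|P_i|-n/r)^2\le\pi n^2-d^2/2.
\]
There are $y+O(1)$ vertices outside the groups. So the last column of the table, summed over all vertices, is at most
\[
-\ell n+O(y\log n)+\beta na+\sum_ja_j\left(\left(\frac12-\frac1K\right)s-\frac s2\right).
\]
The final sum is at most $-\kappa na+O(n)$, since $s/K\ge\kappa n$. As $\beta\le\kappa/2$, we obtain
\[
\Lambda\le\pi n-\log n-\frac{\kappa a}2-\frac{d^2}{2n}+O\left(1+\frac{y\log n}n\right).
\]
If $G$ is tight, the last term is $O(1)$. Otherwise it is $O(\log n)$, and it is absorbed by $\kappa a/4+d^2/(2n)=\Omega(n^{1/3})$.
\end{proof}

\begin{claim}\label{cl:hall}
Condition~\eqref{eq:hall} holds for every union $U$ of cells.
\end{claim}
\begin{proof}
By the definition of $\lambda$, it suffices to prove that
\begin{equation}\label{eq:cut}
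\Bigl|\sum_{v\in U}(\lambda(v)-\Lambda)\Bigr|\le\tfrac12e_\Gamma(U,V\setminus U).
\end{equation}
Both sides are unchanged if $U$ is replaced by its complement. From the table, $|\lambda(v)-\pi n|$ is at most $n/20$ for every $v$, and at most $(d+a)/2+O(\log n)$ for $v\notin A$. Hence $|\lambda(v)-\Lambda|\le n/10$ for every $v$. Also, since the numbers $\lambda(v)-\Lambda$ sum to zero, the left side of~\eqref{eq:cut} is at most
\begin{equation}\label{eq:disc}
\tfrac12\sum_{v\in V}|\lambda(v)-\Lambda|\le\sum_{v\in V}|\lambda(v)-\pi n|\le n\bigl(d+a+O(\log n)\bigr).
\end{equation}

Call the groups and the sets $Z_i$ \emph{large} cells. In $\Gamma$, each $Z_i$ is joined to every large cell outside $P_i$, so the large cells induce a connected graph. Suppose first that both $U$ and its complement contain a large cell. Then the cut separates two large cells that are joined in $\Gamma$. If $G$ is tight, the right side of~\eqref{eq:cut} is therefore $\Omega(n^2/\log^2n)$, while~\eqref{eq:disc} is $O(n^{5/3})$. If $G$ is not tight, all large cells have size at least $n/(21r)$. The right side is then at least $n^2/(882r^2)$, while~\eqref{eq:disc} is at most $(2\gamma+o(1))n^2=(1+o(1))n^2/(1000r^2)$.

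Otherwise we may assume that $U$ contains no large cell. Each $v\in U\cap P_i$ has at least $n-|P_i|-2s-a-10r\ell\ge n/5$ neighbours in $\Gamma$ that lie in large cells. So the right side of~\eqref{eq:cut} is at least $|U|n/10$, which bounds the left side.
\end{proof}

By Lemma~\ref{lem:balance} and the two claims, every label has at most
\[
\Lambda+\log n+f^*+O(1)\le\pi n+f^*-\kappa a/4+O(1)
\]
bits. If $G$ is not saturated, then $f^*=f(n)$ and $a\ge\tau_k(G)$. If $G$ is saturated, then $f^*-\kappa a/4\le-\beta n\le-\beta\tau_k(G)$. In both cases we have the required bound.

It remains to describe the decoder. In a group, a label lists the header, the identifier, the inner field, and the data of kinds 2 and 3, followed by the data of kinds 4 and 5. Outside the groups, the directory comes straight after the inner field. Given two labels, the decoder reads the cells and finds the kind of the pair. If both vertices lie in groups, the pair is of kind 1 or 2, and the positions of the relevant fields depend only on $n$ and the headers. Otherwise one of the vertices holds the directory, which locates all fields in both labels. The decoder then makes one call to the decoder for $\R^k$, or a bounded number of look-ups using Lemmas~\ref{lem:spread}, \ref{lem:balance} and~\ref{lem:runs}. This takes constant time. The encoder runs in polynomial time, since $k$ is fixed and the flow problem in Lemma~\ref{lem:balance} has bounded size.
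\end{proof}

\subsection{The Upper Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the class of all graphs, Moon's scheme~\cite{Moon} with $n/2+O(\log n)$ bits suffices. So let $r$ be finite, take $F$ and $m$ from Observation~\ref{obs:F}, and set $k=2m$.

We first show that no $k$-element set is shattered in a graph $G\in\R^k$. Otherwise, let $X$ consist of $m$ vertices of such a set. Each subset of $X$ is the trace of at least $2^m\ge2m$ vertices, and so of at least $m$ vertices outside $X$. Hence there is an $m$-element set $Y$, disjoint from $X$, such that the edges between $X$ and $Y$ match those between $F_0$ and $F_1$. Adding $F_2,\dots,F_r$ to $G[X\cup Y]$ as in $F$ gives an extension that is not completable. This contradicts $G[X\cup Y]\in\R$.

Short labels for such graphs were found by Alon~\cite{Alon22}. To get constant decoding time we use blocks, as in the counting argument of~\cite{ABBM}. Given a graph of $\R^k$ with at most $n$ vertices, split its vertex set into $O(n^{1-1/k})$ blocks of size at most $\lceil n^{1/k}\rceil$. List the traces that occur on each block; by Sauer's lemma there are $O(n^{1-1/k})$ of them. Each vertex $v$ stores the index of its trace on every block. It also stores the number of its own block and, for each trace listed for that block, whether the trace contains $v$. This is an efficient scheme with $f(n)=O(n^{1-1/k}\log n)$.

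If $r=1$, then $\G=\R^k$ and we are done after adding identifiers. If $r\ge2$, Theorem~\ref{thm:red} and~\eqref{eq:lower} give labels of $\mu_\G(n)+O(n^{1-1/k}\log n)$ bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
If $\R$ has unbounded neighbourhood diversity, then (ii) follows from Theorem~\ref{thm:nd}, inequality~\eqref{eq:res} and Observation~\ref{obs:count}.

Suppose instead that all graphs of $\R$ have neighbourhood diversity less than $D$, and let $k=D^2$. The same bound then holds in $\R^k$. Indeed, $D$ pairwise non-twin vertices, together with one distinguishing vertex for each pair, would induce a graph outside $\R$ on at most $k$ vertices. A graph of $\R^k$ can therefore be labelled with $O(1)$ bits: each vertex stores its twin class and the adjacencies within and between all twin classes. Theorem~\ref{thm:red} gives the scheme in (i). The rest of (i) follows from Observation~\ref{obs:count} and~\eqref{eq:lower}.
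\end{proof}

\subsection{The Lower Bound}

We construct a class whose lower order term oscillates, in the spirit of the examples of Balogh, Bollob\'as and Weinreich~\cite{BBW}. At the chosen values of $n$, the class contains many graphs whose information has to be carried by fewer than $n$ vertices.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We choose a rapidly increasing sequence $m_1,m_2,\dots$, and put
\[
z_j=\left\lfloor m_j^{1-\eps}/(10r)\right\rfloor,\qquad n_j=rm_j+z_j,\qquad n_0=1.
\]
Given $n_{j-1}$, take $m_j$ so large that some graph $H_j$ on $m_j$ vertices has at least $m_j^{2-\eps}/4$ edges, while every set of $v\le n_{j-1}$ vertices spans at most $2v/\eps$ edges. The random graph with edge probability $m_j^{-\eps}$ has both properties with high probability, since for each fixed $v$ the expected number of offending sets is $O(m_j^{v}m_j^{-2v})$.

Start with the complete $r$-partite graph with parts of size $m_j$, and add $z_j$ isolated vertices. Then add edges of $H_j$ inside the first part until there are exactly $\lfloor\pi n_j^2\rfloor$ edges. This is possible because
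\[
\pi n_j^2-\pi(rm_j)^2\le\tfrac32z_jrm_j\le m_j^{2-\eps}/4.
\]
Call the resulting graph $G_j$. Let $\G$ consist of all $r$-colourable graphs and all subgraphs of the graphs $G_j$. This class is hereditary.

Let $n=n_j$. A graph of $\G_n$ is either a spanning subgraph of $G_j$, or it can be made $r$-colourable by deleting at most $2n/\eps$ edges. Therefore $|\G_n|\le2^{\pi n^2+O(n\log n)}$, so $\mu_\G(n)\le\pi n+O(\log n)$. By~\eqref{eq:lower}, this also shows that $\chi_c(\G)=r$.

On the other hand, each of the $2^{\lfloor\pi n^2\rfloor}$ spanning subgraphs of $G_j$ is determined by the labels of the $n-z_j$ vertices that are not isolated in $G_j$. So the labels need at least
\[
\frac{\pi n^2-1}{n-z_j}\ge\pi n+\pi z_j-1\ge\mu_\G(n)+\Omega(n^{1-\eps})
\]
bits.
\end{proof}

\section{Adjacency Labelling in Perfect Graphs and Comparability Graphs}\label{sec:comp}

The classes in this section contain all bipartite graphs and do not contain $C_5$. Since $C_5$ can be partitioned into $a$ cliques and $b$ independent sets whenever $a+b=3$, their colouring number is $2$. The $5$-cycle is an extension of the path $P_4$ by one vertex, so $P_4$ lies in none of their residual classes.

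\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
The graphs of $\R^4$ have no induced $P_4$. Such graphs are built from single vertices by disjoint unions and joins. Following this decomposition gives two linear orders of the vertices that disagree exactly on the edges. So $\R^4$ has an efficient scheme with $2\lceil\log n\rceil$ bits, and Theorem~\ref{thm:red} gives labels of $n/4+2\log n+O(1)$ bits.

For the lower bound, take a clique on $\lceil n/2\rceil$ vertices, a matching on the other vertices, and arbitrary edges between the two sets. These are generalised split graphs, and so are perfect~\cite{PS92}. There are $2^{n^2/4+\Omega(n\log n)}$ of them on $[n]$, and Observation~\ref{obs:count} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poset}]
Let $\G$ be the class of comparability graphs. We show that $\R$ contains neither the triangle nor the graph $2K_2$ formed by two disjoint edges.

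Extend a triangle by adding a pendant vertex at each of its vertices. In a poset representing a completion, the triangle is a chain $x<y<z$. The pendant vertex at $y$ is comparable to $y$, and hence to $x$ or $z$, a contradiction.

Extend $2K_2$ by four vertices, one for each way of choosing a neighbour in each of the two edges. In a poset representing a completion, write the edges as $x_1<y_1$ and $x_2<y_2$, and let $w$ be the new vertex with trace $\{x_1,y_2\}$. As $w$ is incomparable to $y_1$ and $x_2$, we have $x_1<w<y_2$. But $x_1$ and $y_2$ are not adjacent, a contradiction.

Thus a graph of $\R^4$ has no induced $K_3$, $P_4$ or $2K_2$. It has at most one component with an edge, and this component is a triangle-free join, that is, a complete bipartite graph. So $\R^4$ has labels of two bits. By Theorem~\ref{thm:red}, each comparability graph $G$ receives labels of at most $n/4-c\tau+O(1)$ bits, where $\tau=\tau_4(G)$. This proves the first statement.

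Now let $G$ be the comparability graph of a given poset. After deleting $\tau$ vertices, $G$ can be partitioned into two triangle-free graphs. Hence every chain has at most $\tau+4$ elements. Let $h(x)$ be the size of a longest chain with top element $x$. In front of the label of $x$ we write the number of binary digits of $h(x)$ in unary, followed by $h(x)$ in binary. This takes $2\log(\tau+4)+O(1)\le c\tau+O(1)$ bits, so the labels still have at most $n/4+O(1)$ bits. The prefix can be read in constant time, since the most significant bit of a word can be found in constant time~\cite{FW}. Finally, $x\le y$ if and only if $x$ and $y$ have the same identifier, or they are adjacent in $G$ and $h(x)<h(y)$.
\end{proof}

\section{Conclusion}\label{sec:ccl}

We have shown that the lower order term for a dense hereditary class is at most the label length of a class of bounded VC-dimension, plus a constant. This constant comes from the Regularity Lemma and is enormous. It would be interesting to prove Corollary~\ref{cor:reach} with a small constant, using transitivity in place of regularity.

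For perfect graphs we have found the order of the second term, but not its coefficient. Our upper bound is $n/4+2\log n+O(1)$. Replacing the matching in our lower bound by an arbitrary disjoint union of cliques gives $n/4+(\frac12-o(1))\log n$.

\begin{problem}
Do perfect graphs have an adjacency labelling scheme with labels of $n/4+(\frac12+o(1))\log n$ bits?
\end{problem}

Finally, the relation that our decoder defines on the set of all labels need not be transitive, so Theorem~\ref{thm:poset} does not give a universal poset. Balogh, Garcia and Sales~\cite{BGS} recently constructed posets of size $2^{n/2+o(n)}$ containing all $n$-element posets, and our results leave open whether $2^{n/4+o(n)}$ is possible.

\begin{thebibliography}{99}
\small
\bibitem{Ale} V.~E. Alekseev. On the entropy values of hereditary classes of graphs. \emph{Discrete Math. Appl.} 3 (1993), 191--199.
\bibitem{Alon17} N.~Alon. Asymptotically optimal induced universal graphs. \emph{Geom. Funct. Anal.} 27 (2017), 1--32.
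\bibitem{Alon22} N.~Alon. Implicit representation of sparse hereditary families. arXiv:2201.00328, 2022.
\bibitem{ABBM} N.~Alon, J.~Balogh, B.~Bollob\'as and R.~Morris. The structure of almost all graphs in a hereditary property. \emph{J. Combin. Theory Ser. B} 101 (2011), 85--110.
\bibitem{ADLRY} N.~Alon, R.~A. Duke, H.~Lefmann, V.~R\"odl and R.~Yuster. The algorithmic aspects of the regularity lemma. \emph{J. Algorithms} 16 (1994), 80--109.
\bibitem{AKTZ} S.~Alstrup, H.~Kaplan, M.~Thorup and U.~Zwick. Adjacency labeling schemes and induced-universal graphs. \emph{Proc. STOC 2015}. arXiv:1404.3391.
\bibitem{BBW} J.~Balogh, B.~Bollob\'as and D.~Weinreich. The penultimate rate of growth for graph properties. \emph{European J. Combin.} 22 (2001), 277--289.
\bibitem{BGS} J.~Balogh, R.~I. Garcia and M.~Sales. Even smaller universal posets. arXiv:2607.12980, 2026.
\bibitem{BT} B.~Bollob\'as and A.~Thomason. Hereditary and monotone properties of graphs. In \emph{The Mathematics of Paul Erd\H{o}s II}, Springer, 1997, 70--78.
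\bibitem{BEGS} M.~Bonamy, L.~Esperet, C.~Groenland and A.~Scott. Optimal labelling schemes for adjacency, comparability, and reachability. \emph{Proc. STOC 2021}, 1109--1117. arXiv:2012.01764.
\bibitem{DGJMMW} V.~Dujmovi\'c, C.~Gavoille, G.~Joret, P.~Micek, P.~Morin and D.~R. Wood. Adjacency labelling for proper minor-closed graph classes. arXiv:2605.06616, 2026.
\bibitem{DGJ} M.~Dul\k{e}ba, P.~Gawrychowski and W.~Janczewski. Efficient labeling for reachability in digraphs. arXiv:2007.06105, 2020.
\bibitem{FW} M.~L. Fredman and D.~E. Willard. Surpassing the information theoretic bound with fusion trees. \emph{J. Comput. System Sci.} 47 (1993), 424--436.
\bibitem{Furedi} Z.~F\"uredi. A proof of the stability of extremal graphs, Simonovits' stability from Szemer\'edi's regularity. \emph{J. Combin. Theory Ser. B} 115 (2015), 66--71.
\bibitem{HH} H.~Hatami and P.~Hatami. The implicit graph conjecture is false. \emph{Proc. FOCS 2022}. arXiv:2111.13198.
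\bibitem{Jac} G.~Jacobson. Space-efficient static trees and graphs. \emph{Proc. FOCS 1989}, 549--554.
\bibitem{KNR} S.~Kannan, M.~Naor and S.~Rudich. Implicit representation of graphs. \emph{SIAM J. Discrete Math.} 5 (1992), 596--603.
\bibitem{KPR} Ph.~G. Kolaitis, H.~J. Pr\"omel and B.~L. Rothschild. $K_{l+1}$-free graphs: asymptotic structure and a 0--1 law. \emph{Trans. Amer. Math. Soc.} 303 (1987), 637--671.
\bibitem{Lozin} V.~Lozin. Graph parameters, Ramsey theory and the speed of hereditary properties. arXiv:1608.07727, 2016.
\bibitem{Moon} J.~W. Moon. On minimal $n$-universal graphs. \emph{Proc. Glasgow Math. Assoc.} 7 (1965), 32--33.
\bibitem{PRY} J.~Pach, B.~Reed and Y.~Yuditsky. Almost all string graphs are intersection graphs of plane convex sets. \emph{Discrete Comput. Geom.} 63 (2020), 888--917.
\bibitem{PS91} H.~J. Pr\"omel and A.~Steger. Excluding induced subgraphs: quadrilaterals. \emph{Random Structures Algorithms} 2 (1991), 55--71.
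\bibitem{PS92} H.~J. Pr\"omel and A.~Steger. Almost all Berge graphs are perfect. \emph{Combin. Probab. Comput.} 1 (1992), 53--79.
\bibitem{Sauer} N.~Sauer. On the density of families of sets. \emph{J. Combin. Theory Ser. A} 13 (1972), 145--147.
\bibitem{SZ} E.~R. Scheinerman and J.~Zito. On the size of hereditary classes of graphs. \emph{J. Combin. Theory Ser. B} 61 (1994), 16--39.
\bibitem{SZZ} J.~Sylvester, V.~Zamaraev and M.~Zhukovskii. Small classes have linear neighbourhood complexity. arXiv:2611.15299, 2026.
\end{thebibliography}

\end{document}
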